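# Return Times at the Dissipative Border of a Self-Organized Critical Evolution Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of returns of activity to the end of a semi-infinite Bak–Sneppen chain with $M=\infty$ components. For every boundary dissipation $\delta>0$, the stationary probability that a return takes more than $t$ steps is proved to be asymptotic to $(5\delta/\sqrt\pi)\,t^{-1/2}\ln\ln t$. The boundary first return exponent is therefore $3/2$, with a doubly logarithmic correction, and the time fractal dimension at the border is $1/2$. Both differ from the bulk values $7/4$ and $3/4$, which had been attributed to this border on numerical grounds. We also prove that the exponent $7/4$ holds at a conservative border, and that it appears at a dissipative one if returns are pooled only over avalanches started there.

## I. Introduction

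Under extremal dynamics, a given site alternates bursts of activity with periods of stasis of all lengths. In the evolution model of Bak and Sneppen (BS) [1], these periods have a distribution decaying as $t^{-\tau_{first}}$. Scaling theory predicts $\tau_{first}=2-d/D$ in $d$ dimensions, where $D$ is the avalanche dimension [2].

Boettcher and Paczuski introduced a version with $M$ traits per species, whose avalanches become branching processes at $M=\infty$ [3]. They calculated the size and range distributions and found $D=4$. For $d=1$ they obtained $\tau_{first}=7/4$ from the scaling relation and checked it by simulation.

Montevecchi and Stella [4] studied the same model on a half-line and connected it with the inhomogeneous branching process of Ref. [5]. At a dissipative border they derived the size and range exponents $\tau'=7/4$ and $\tau_R'=4$. They measured $\tau'_{first}\approx1.71$ at both dissipative and conservative borders, and concluded that the time fractal dimension and the bulk scaling laws are unaffected by the border. They noted that this contrasts with simulations at $M=1$ [5].

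Much has since been proved about the underlying trees. There are exact formulas for embedded binary trees [6,7], limit laws for their occupation profiles [8], and tail estimates for critical branching processes with killing [9,10]. In the continuum, the joint law of volume and boundary size is known [11]. These results concern the *set* of mutations in an avalanche. Return times also depend on their *order*, which is that of invasion percolation on a tree [12]. To our knowledge, no analytical result on boundary return times has been available.

Here we obtain such results for a family of borders with dissipation $0\le\delta\le1$. The dissipative and conservative borders of Ref. [4] are $\delta=1$ and $\delta=0$. Let $F(t)$ be the stationary fraction of return times to the end site that exceed $t$. Our main result is that, for every $\delta>0$,

$$
F(t)\sim\frac{5\delta}{\sqrt\pi}\,\frac{\ln\ln t}{\sqrt t},\qquad t\to\infty, \tag{1}
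$$

where $\sim$ means that the ratio tends to one. We show that $F$ is also the distribution seen within a single long avalanche started at the border.

Now take a critical avalanche started at the border. Let $s$ be its duration, $L$ its number of visits to the end site, and $N_t$ its number of return times exceeding $t$. For $\delta>0$ we prove

$$
\lim_{T\to\infty}{\rm Prob}\Big(\frac{\delta^2L^2}{s}\le z\,\Big|\,s>T\Big)=\frac1{\Gamma(3/4)}\int_0^z u^{-1/4}e^{-u}du . \tag{2}
$$

Thus $L$ grows as $s^{1/2}$, and the time fractal dimension is $1/2$. Finally, with $\asymp$ denoting equality up to positive constant factors, we prove

$$
F(t)\asymp t^{-3/4}\quad(\delta=0),\qquad\qquad E[N_t]\asymp t^{-3/4}\quad(\delta>0). \tag{3}
$$

Section II defines the model and derives the properties that do not involve the order of mutations, including Eq. (2). Section III treats return times and proves Eqs. (1) and (3). Section IV discusses the consequences for scaling.

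## II. The semi-infinite chain with tunable dissipation

### A. Dynamics and mean activity

At $M=\infty$, a trait drawn during an avalanche is never overwritten by the update of a neighbor [3]. The rules on the sites $j=1,2,\dots$ are then as follows.

A mutation at $j\ge2$ creates one trait at $j-1$ and one at $j+1$. A mutation at site 1 creates one trait at site 2 and, with probability $\theta=1-\delta$, one at site 1. Otherwise this second trait is lost. New traits have independent values, uniform in $(0,1)$.

A $\lambda$-avalanche from $j$ begins with a mutation at $j$. At each later step, the smallest trait created and not yet mutated undergoes mutation, provided its value is below $\lambda$. If there is none, the avalanche ends. We write $P_j^\lambda$ and $E_j^\lambda$ for probability and expectation, and omit the superscript at the critical value $\lambda=1/2$.

The duration $s$ counts all mutations. A *visit* is a mutation at site 1, $L$ is the number of visits, and $V$ is the event $L\ge1$. A *leftover* trait is one that was created but did not mutate. Let $n_i$ be the number of leftover traits at site $i$, and $n=\sum_in_i$. Then $n$ equals $s+1$ minus the number of lost traits, so $|n-s|\le L$ on $V$.

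Using the same random numbers for all $\delta$ gives three useful facts.

- The variables $s$ and $n_i$ can only grow when $\delta$ decreases.
- The event $V$ and the history up to the first visit do not depend on $\delta$.
- For $\delta=0$, $s$ is the total progeny of a branching process with binomial $(2,\lambda)$ offspring, as in the bulk.

For $\lambda<1/2$ put

$$
\epsilon=1-2\lambda,\qquad 2\lambda\cosh\kappa=1,\qquad Z=e^{-\kappa}<1,
$$

so that $\epsilon=\kappa^2/2+O(\kappa^4)$. The bulk moments give $E^\lambda_jn\le2/\epsilon$ and $E^\lambda_jn^2\le C\epsilon^{-3}$. Throughout, $c$ and $C$ are positive constants which may depend on $\delta$.

Define the symmetric matrix $A$ by $(Af)_1=\theta f_1+f_2$ and $(Af)_j=f_{j-1}+f_{j+1}$ for $j\ge2$. The profile $h_j=1+\delta(j-1)$ satisfies $Ah=2h$. The mean number of mutations at $i$ in an avalanche from $j$ is $G_\lambda(j,i)$, where $G_\lambda=\sum_{k\ge0}(\lambda A)^k$. Taking the bounded solution of $(1-\lambda A)G_\lambda=1$ gives

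$$
G_\lambda(j,1)=\frac{Z^j}{\lambda(1-\theta Z)},\qquad G_{1/2}(j,i)=\frac2\delta\,h_{\min(i,j)}\quad(\delta>0). \tag{4}
$$

We define the stationary ensemble by weighting the starting sites with $h$:

$$
\langle X\rangle_\lambda=\epsilon\sum_jh_j\,E_j^\lambda X . \tag{5}
$$

The notation $\langle X;V\rangle_\lambda$ stands for $\langle X1_V\rangle_\lambda$. Since $\epsilon\sum_jh_jG_\lambda(j,i)=h_i$,

$$
\langle L\rangle_\lambda=1,\qquad\langle n_i\rangle_\lambda=2(1-\lambda)h_i . \tag{6}
$$

The ensemble is thus normalized to one visit. The leftover traits, from which later avalanches start, reproduce the profile $h$.

### B. Avalanches that reach the border

The probability $q_j=P^\lambda_j(V)$ satisfies $q_1=1$ and $1-q_j=(1-\lambda q_{j-1})(1-\lambda q_{j+1})$ for $j\ge2$. For $\lambda<1/2$ this system is a contraction on sequences with values in $[0,1]$. Its solution is

$$
\lambda q_j=\frac{Z^j(1-Z^2)(1-Z^3)}{(1-Z^{j+2})(1-Z^{j+3})}
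=\frac{\sinh\kappa\,\sinh\frac{3\kappa}2}{\sinh\frac{(j+2)\kappa}2\,\sinh\frac{(j+3)\kappa}2}. \tag{7}
$$

This is equivalent to Bousquet-Mélou's formula for embedded binary trees [7]. With $u=Z^j$, its verification reduces to the identity

$$
Z^{-1}(1-uZ^3)(1-uZ^4)+Z(1-uZ)(1-uZ^2)-u(1-Z^2)(1-Z^3)=\lambda^{-1}(1-uZ)(1-uZ^4).
$$

As $\lambda\uparrow1/2$, $q_j$ increases to $12/[(j+2)(j+3)]$, the value found in Ref. [3]. Put $r=\lceil1/\kappa\rceil$. For $\lambda\ge1/4$, Eq. (7) implies

$$
q_j\le\frac{Ce^{-\kappa j/2}}{j^2},\qquad q_j\ge\frac c{j^2}\ \ (j\le r),\qquad q_j-q_{j+k}\le k\Big(\kappa+\frac2j\Big)q_j . \tag{8}
$$

The last bound follows by differentiating $\ln q_j$ in $j$ and using $\coth u\le1+1/u$.

We next calculate the mean duration of the avalanches that reach the border. Counting offspring gives $E^\lambda_js=1+\lambda E_j^\lambda(2s-\delta L)$, that is,

$$
\epsilon E_j^\lambda s=1-\lambda\delta\,G_\lambda(j,1). \tag{9}
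$$

Each tree of $s$ mutations with no visit has probability $\lambda^{s-1}(1-\lambda)^{s+1}$. Differentiating the sum over these trees gives

$$
\epsilon E_j^\lambda[s;V^c]=1-q_j-\lambda(1-\lambda)\,\partial_\lambda q_j .
$$

Subtract this from Eq. (9) and sum with weights $h_j$. With $I=\sum_jh_jq_j$, the result is

$$
\langle s;V\rangle_\lambda=I+\lambda(1-\lambda)\frac{dI}{d\lambda}-\frac{\lambda\delta}\epsilon . \tag{10}
$$

The sums of Eq. (7) telescope:

$$
\sum_{j\ge k}q_j=\frac{2\sinh(2\kappa)(1+2\cosh\kappa)}{e^{(k+2)\kappa}-1}.
$$

Writing $\beta(u)=u/(e^u-1)$, we obtain

$$
I=\frac{2\sinh(2\kappa)(1+2\cosh\kappa)}{\kappa}\Big[\frac{\beta(3\kappa)}3+\delta\sum_{k\ge4}\frac{\beta(k\kappa)}k\Big]. \tag{11}
$$

The prefactor is analytic and even in $\kappa$, with value 12 at $\kappa=0$. The derivative of the last sum is $\sum_{k\ge4}\beta'(k\kappa)=-1/\kappa+O(1)$, because $\beta'$ has bounded variation and integral $-1$. Hence $I=12\delta\ln(1/\kappa)+O(1)$. Using $d\kappa/d\lambda=-2/\kappa+O(\kappa)$, we also get $dI/d\lambda=12\delta/\epsilon+O(\epsilon^{-1/2})$.

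Insert these in Eq. (10), and recall that $|n-s|\le L$ on $V$. This gives

$$
\langle1_V\rangle_\lambda\le C\epsilon\ln\frac2\epsilon,\qquad\qquad\langle n;V\rangle_\lambda=\frac{5\delta}{2\epsilon}+O(\epsilon^{-1/2}). \tag{12}
$$

These estimates hold on the whole range $0<\epsilon<1$, since $q_j$ and $E_j^\lambda[s;V]$ increase with $\lambda$.

### C. Number of visits in a long avalanche

Let $\lambda=1/2$ and $\delta>0$. For $x,v\in(0,1]$ put $p_j=\frac12(1+E_j[x^sv^L])$ and $p_0=v(\delta+\theta p_1)$. Then $2p_j-1=xp_{j-1}p_{j+1}$ for all $j\ge1$, and $p_j\to p_\infty=1/(1+\sqrt{1-x})$ as $j\to\infty$. In terms of $y_j=1-p_j/p_\infty$ and $\Lambda=xp_\infty/2$,

$$
(1-y_{j-1})(1-y_{j+1})=1-y_j/\Lambda . \tag{13}
$$

This is a form of the classical Lyness recurrence, which has a first integral. Define

$$
Q(y,y')=(y-y')^2-yy'\big[\Lambda^{-1}-2+\omega(y+y')\big],\qquad\omega=\frac\Lambda{1+\Lambda}.
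$$

As a quadratic polynomial in $1-y'$, $Q$ has leading coefficient $1-\omega y$ and constant term $(1-\omega y)(1-y/\Lambda)$. By Eq. (13), $Q(y_j,y')/(1-y')$ therefore takes the same value at $y'=y_{j-1}$ and $y'=y_{j+1}$. So $Q(y_j,y_{j+1})/[(1-y_j)(1-y_{j+1})]$ is independent of $j$. It vanishes at infinity, and thus

$$
(y_j-y_{j+1})^2=y_jy_{j+1}\big[\Lambda^{-1}-2+\omega(y_j+y_{j+1})\big],\qquad j\ge0. \tag{14}
$$

Now set $x=e^{-a/T}$ and $v=e^{-\delta b/\sqrt T}$, with $a,b\ge0$ fixed and $T\to\infty$. Since $E_jL=2/\delta$, we have $y_j=O(T^{-1/2})$ uniformly in $j$.

To take the square root of Eq. (14) we need its sign. We have $y_j\ge-\sqrt{1-x}$, $\Lambda^{-1}-2\ge2\sqrt{1-x}$ and $\omega\le1/3$. Equation (14) then shows that the $y_j$ either all vanish or all have the same strict sign, with $y_{j+1}/y_j\to1$ uniformly. In the latter case

$$
y_{j-1}-2y_j+y_{j+1}=(\Lambda^{-1}-2)y_j+y_{j-1}y_{j+1}
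$$

has the sign of $y_j$ for large $T$. So $|y_j|$ is convex and tends to zero, and $y_0-y_1$ has the sign of $y_0$.

The boundary condition gives

$$
y_0-y_1=\delta\big[bT^{-1/2}-(1-p_1)\big]+O(T^{-1}).
$$

By Eq. (14) this is $O(T^{-3/4})$. Hence $y_0$ and $y_1$ both equal $(b-\sqrt a)T^{-1/2}+O(T^{-3/4})$. Using Eq. (14) once more,

$$
1-E_1[x^sv^L]=\frac{2b}{\sqrt T}+\frac{\Phi(a,b)+o(1)}{T^{3/4}},\qquad\Phi=\frac2\delta(\sqrt a-b)\sqrt{\tfrac23(2\sqrt a+b)} . \tag{15}
$$

The derivative $\partial_a\Phi=(\sqrt6/\delta)(2\sqrt a+b)^{-1/2}$ is the double Laplace transform of $\sigma\rho(\sigma,\ell)$, where

$$
\rho(\sigma,\ell)=\frac{\sqrt6}{\pi\delta}\,\ell^{1/2}\sigma^{-5/2}e^{-\ell^2/\sigma}. \tag{16}
$$

This follows from $\int_0^\infty\sigma^{-3/2}e^{-\ell^2/\sigma-a\sigma}d\sigma=\sqrt\pi\,e^{-2\ell\sqrt a}/\ell$.

Put $\sigma=s/T$ and $\ell=\delta L/\sqrt T$. By Eq. (15),

$$
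T^{3/4}E_1\big[(1-e^{-\sigma})e^{-a\sigma-b\ell}\big]\to\Phi(a+1,b)-\Phi(a,b),
$$

and the limit is the transform of $(1-e^{-\sigma})\rho$. The continuity theorem for Laplace transforms now shows that $P_1(s>T)\asymp T^{-3/4}$. It also shows that, given $s>T$, the pair $(\sigma,\ell)$ has a limit law with density proportional to $\rho$ on $\sigma>1$. The substitution $u=\ell^2/\sigma$ yields Eq. (2).

Up to units, $\rho$ is the density found in the continuum by Abraham and Le Gall [11, Prop. 31]. In the bulk, by contrast, the number of visits to the starting site is of order $s^{3/4}$ [7,8].

## III. Return of activity to the border

### A. The distribution of return times

A return time is the difference between the times of two consecutive visits. Recall that $N_t$ counts the return times larger than $t$ in an avalanche.

Let $\lambda<\mu\le1/2$. Cut a $\mu$-avalanche just before each mutation whose value is at least $\lambda$, and call the pieces $\lambda$-*blocks*. When a block begins, no trait below $\lambda$ is waiting. The block is therefore the $\lambda$-avalanche generated by its first mutation.

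In a $\mu$-avalanche from $j$, the mean number of blocks starting at $i$ is

$$
m_\lambda(i)=1_{i=j}+(\mu-\lambda)(G_\mu A)(j,i). \tag{17}
$$

The mean of a sum $\sum_Bf(B)$ over blocks is $\sum_im_\lambda(i)E_i^\lambda f$. In the ensemble $\langle\cdot\rangle_\mu$, Eq. (17) becomes $m_\lambda(i)=\epsilon h_i$. Thus $\langle\sum_Bf(B)\rangle_\mu=\langle f\rangle_\lambda$.

A return either lies within a block or ends at the first visit of a block. Hence

$$
\sum_BN_t(B)\le N_t\le\sum_B\big[N_t(B)+1_V(B)\big]. \tag{18}
$$

It follows that $\langle N_t\rangle_\lambda$ increases with $\lambda$. We define $F$ as its limit, and Eq. (18) bounds the error:

$$
F(t)=\lim_{\lambda\uparrow1/2}\langle N_t\rangle_\lambda,\qquad0\le F(t)-\langle N_t\rangle_\lambda\le\langle1_V\rangle_\lambda . \tag{19}
$$

By Eq. (12) the convergence is uniform in $t$. Since $N_0=L-1_V$, we have $F(0)=1$ and $F(\infty)=0$. So $F$ is the tail of a probability distribution.

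The same distribution arises without using the weights $h_j$. For $\delta>0$ and $\mu=1/2$, Eqs. (4) and (17) give

$$
m_\lambda(i)=(1-\epsilon)1_{i=j}+\frac{2\epsilon}\delta\,h_{\min(i,j)} . \tag{20}
$$

Average Eq. (18), and let $j\to\infty$ and then $\lambda\uparrow1/2$. This shows that $E_jN_t/E_jL\to F(t)$. For $\delta=0$ the same argument gives $E_1^\mu N_t/E_1^\mu L\to F(t)$ as $\mu\uparrow1/2$, because $m_\lambda(i)/G_\mu(1,1)\to\epsilon$ boundedly.

For $\delta>0$, $F$ is also a time average within one avalanche. Precisely, *under $P_1(\,\cdot\,|\,s>T)$, the ratio $N_t/L$ tends to $F(t)$ in probability as $T\to\infty$.*

To prove this, fix $\lambda<1/2$ and let $f$ be $N_t$ or $1_V$. Put $\tilde f=f-\langle f\rangle_\lambda L$, $Y=\sum_B\tilde f(B)$ and $d_j=E_jY$. The numbers $E_i^\lambda\tilde f$ decay exponentially in $i$, and their sum with weights $h_i$ vanishes. By Eq. (20), $d_j$ then decays exponentially too.

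Let $j(B)$ be the starting site of $B$. We can write

$$
Y-d_1=\sum_B\Big[\tilde f(B)-d_{j(B)}+\sum_{B'}d_{j(B')}\Big],
$$

where $B'$ runs over the blocks started by leftover traits of $B$. When the blocks are revealed in genealogical order, the brackets are martingale differences. For a block of duration $s$ starting at $i$, the bracket is $O(s)$, and it is $O(se^{-ci})$ unless $s>i/2$. Block durations have exponential tails, so the variances are summable over $i$. For $j=1$ the weights (20) are bounded, and hence $E_1Y^2<\infty$.

Therefore $P_1(|Y|>\eta\sqrt T)=O(1/T)$ for each $\eta>0$, which is negligible compared with $P_1(s>T)$. By Sec. II C, $L/\sqrt T$ has a strictly positive limit in law under the conditioning. Thus $L^{-1}\sum_Bf(B)\to\langle f\rangle_\lambda$ in conditional probability. Equations (18) and (19), with $\lambda\uparrow1/2$, complete the proof.

### B. An exact decomposition of the returns

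We use the forward and backward avalanches of Refs. [2,3]. Integrating their merging rate over the threshold is the idea behind Maslov's hierarchy equation [13].

Let $w$ be a mutation other than the initial one, and let $\lambda$ be its value. Denote by $B_w^+$ the $\lambda$-block that begins with $w$, and by $B_w^-$ the preceding $\lambda$-block. When $B^-_w$ began, every waiting trait exceeded $\lambda$. So $w$ was created during $B_w^-$ and is one of its leftover traits.

For any avalanche, let $t^+$ be the number of steps up to and including the first visit, or the duration if there is no visit. On $V$, let $t^-$ be the number of steps after the last visit. With $x=e^{-\alpha}$, define

$$
U=\sum_{\text{return times }R}(1-x^R)=\alpha\int_0^\infty e^{-\alpha t}N_t\,dt,\qquad g(\alpha)=\alpha\int_0^\infty e^{-\alpha t}F(t)\,dt .
$$

Each visit is followed by a *stretch* of mutations, which ends with the next visit or with the end of the avalanche. Call $w$ a *record* if its value exceeds all earlier values in its stretch. A mutation $w$ is a record exactly when $B_w^-$ contains a visit. In that case $t^-(B_w^-)$ mutations of the stretch precede it.

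Cut each stretch just before each of its records. The piece beginning with $w$ has length $t^+(B_w^+)$. Telescoping over the pieces gives

$$
U+1_V\,(1-x^{t^-})=\sum_w1_V(B_w^-)\,x^{t^-(B_w^-)}\big(1-x^{t^+(B_w^+)}\big). \tag{21}
$$

Both $B_w^-$ and $B^+_w$ contain visits exactly when $w$ is the last record of a stretch that ends with a visit. That return time exceeds $t^-(B_w^-)$, so

$$
U\ge\sum_w1_V(B_w^-)\,1_V(B_w^+)\big(1-x^{t^-(B_w^-)}\big). \tag{22}
$$

In a $\mu$-avalanche, such sums have mean

$$
E\sum_wf(B_w^-,B_w^+)=\int_0^\mu\frac{d\lambda}{1-\lambda}\sum_jm_\lambda(j)\,E_j^\lambda\Big[\sum_in_i(B)\,E_i^\lambda f(B,\cdot)\Big] \tag{23}
$$

for every $f\ge0$. To see this, fix a possible trait $w$ in the genealogical tree. Let $X_w(\lambda)$ be its contribution to the sum when its value is set to $\lambda$. Its mean contribution is $\int_0^\mu EX_w(\lambda)\,d\lambda$.

The variable $X_w(\lambda)$ is independent of the actual value of $w$. We may therefore require that value to exceed $\lambda$, and divide by $1-\lambda$. The trait $w$ is then a leftover trait of the $\lambda$-block of its parent, and its descendants are independent of that block. Summing over $w$ gives Eq. (23).

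Introduce

$$
H=\sum_in_iq_i,\qquad\Psi=\sum_in_i\psi_i,\qquad\psi_i=E_i^\lambda(1-x^{t^+}).
$$

Equations (21)–(23) give

$$
\langle U\rangle_\mu+\langle1-x^{t^-};V\rangle_\mu=\int_0^\mu\langle x^{t^-}\Psi;V\rangle_\lambda\frac{d\lambda}{1-\lambda}, \tag{24}
$$

$$
\langle U\rangle_\mu\ge\int_0^\mu\langle(1-x^{t^-})H;V\rangle_\lambda\frac{d\lambda}{1-\lambda}. \tag{25}
$$

The variable $t^-$ depends on the order of the mutations, but it can now be eliminated. First use $x^{t^-}\le1$ in Eq. (24), together with Eq. (19). With $\epsilon_0=1-2\mu$,

$$
g(\alpha)\le\langle1_V\rangle_\mu+\int_{\epsilon_0}^1\langle\Psi;V\rangle_\lambda\,\frac{d\epsilon}{1+\epsilon}. \tag{26}
$$

Next add $\eta$ times Eq. (25) to Eq. (24), and let $\mu\uparrow1/2$. For every $\eta>0$,

$$
(1+\eta)\,g(\alpha)\ge\int_0^1\langle\min(\Psi,\eta H);V\rangle_\lambda\,\frac{d\epsilon}{1+\epsilon}. \tag{27}
$$

To estimate $\psi_i$, let $\psi$ be the bulk mean of $1-x^s$. In the chain with $\delta=0$ we have $t^+\le s$, with equality outside $V$. The bulk quantity $\psi$ increases with $\lambda$ and solves $\epsilon\psi+\lambda^2\psi^2=(1-x)(1-\lambda\psi)^2$. Consequently

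$$
0\le\psi-\psi_i\le\min(\psi,q_i),\qquad\psi\le\min(2\sqrt\alpha,\alpha/\epsilon). \tag{28}
$$

The same equation gives $\psi\sim2\sqrt\alpha$ when $\alpha\to0$ and $\epsilon/\sqrt\alpha\to0$.

### C. Leftover traits near a dissipative border

The bounds (26) and (27) match where $H$ is much larger than $\Psi$. We now prove the required lower bound on $H$.

Let $\delta>0$, and let $\gamma=\gamma(\epsilon)\ge1$ satisfy $\gamma=o(\ln(1/\epsilon))$. Define the event

$$
W=V\cap\{H\ge\gamma(\epsilon n+1/\epsilon)\}.
$$

We claim that

$$
\langle n;V\setminus W\rangle_\lambda=o(1/\epsilon),\qquad\epsilon\to0 . \tag{29}
$$

For any event $\mathcal E\subset V$, the Cauchy–Schwarz inequality and Eq. (8) give

$$
j\,E_j^\lambda[n;\mathcal E]\le C\epsilon^{-3/2}\,j\,P_j^\lambda(\mathcal E)^{1/2}\le C\epsilon^{-3/2}e^{-\kappa j/4}. \tag{30}
$$

Since $h_j\le j$, sites with $\kappa j$ very small or very large contribute an arbitrarily small multiple of $1/\epsilon$ to Eq. (29). It therefore suffices to show that $P_j^\lambda(V\setminus W)=o(\epsilon)$, uniformly for $\kappa j$ in compact subsets of $(0,\infty)$.

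Put $K=[\gamma^{-1}\ln(1/\epsilon)]^{1/3}$, which tends to infinity. We exclude three events.

*Too many leftover traits.* Markov's inequality gives $P_j^\lambda(n>K/\epsilon^2)\le2\epsilon/K$.

*Too few visits.* Let $L^*\le L$ count the visits with no ancestor at site 1. In an avalanche from $j+k$, count the mutations at site $k+1$ with no ancestor at that site. By translation, this number has the law of $L^*$ under $P_j^\lambda$. Hence

$$
q_j-q_{j+k}=E_j^\lambda\big[(1-q_{k+1})^{L^*};V\big]\ge c\,P_j^\lambda(1\le L\le k^2),
$$

where we used $q_{k+1}\le12/[(k+3)(k+4)]$. Take $k=\lceil(K\epsilon)^{-1/2}\rceil$. By Eq. (8), the event $1\le L\le1/(K\epsilon)$ has probability $O(\epsilon/\sqrt K)$.

*Too small a value of $H$ for the given $L$.* Let $f_i=\sum_{k=i}^r(1/k-1/r)$, so that $f_i=0$ for $i\ge r$. Let $L_i$ be the number of mutations at site $i$. Then

$$
\sum_iL_i\,(f-\lambda Af)_i=f_j+M_1,\qquad H=(1-\lambda)\sum_iL_i\,(Aq)_i+M_2 .
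$$

Each mutation contributes to $M_1$ the sum of $f$ over its new traits with value below $\lambda$, minus the mean of that sum. It contributes to $M_2$ the corresponding centered sum of $q$ over its new traits above $\lambda$. These contributions are martingale differences. Since $G_\lambda(j,i)\le2h_i/\delta$, and $f_i\le1+\ln(r/i)$ for $i\le r$,

$$
E_j^\lambda(M_1^2+M_2^2)\le C\sum_ii\,(f_i^2+q_i^2)\le C/\epsilon .
$$

At the end site, $(f-\lambda Af)_1\ge\delta f_1/2\ge\delta(\ln r-1)/2$. For $2\le i\le r$,

$$
(f-\lambda Af)_i=\epsilon f_i-\frac{\lambda}{i(i-1)}\ge-\frac1{i^2},\qquad(Aq)_i\ge\frac c{i^2}.
$$

For $i>r$, $(f-\lambda Af)_i=0$. Eliminating $\sum_{i=2}^rL_i/i^2$ between the two identities gives, for small $\epsilon$,

$$
H\ge cL\ln(1/\epsilon)-X,\qquad E_j^\lambda X^2\le C/\epsilon . \tag{31}
$$

Here $X$ is a linear combination of $f_j$, $M_1$ and $M_2$. In particular, $P_j^\lambda(X>K/\epsilon)\le C\epsilon/K^2$.

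All three excluded events have probability $o(\epsilon)$. On the rest of $V$, for small $\epsilon$,

$$
H\ge\frac{c\gamma K^2-K}\epsilon\ge\frac{\gamma(K+1)}\epsilon\ge\gamma\Big(\epsilon n+\frac1\epsilon\Big).
$$

This proves Eq. (29).

We will use it in the following form. By Eqs. (6), (8) and (28),

$$
\langle\psi n-\Psi\rangle_\lambda\le2\sum_ih_i\sqrt{\psi q_i}\le C\sqrt{\psi/\epsilon}.
$$

Combining this with Eqs. (12) and (29) yields

$$
\langle\Psi;W\rangle_\lambda\ge\frac\psi\epsilon\Big[\frac{5\delta}2-o(1)-C\sqrt{\epsilon/\psi}\Big], \tag{32}
$$

where $o(1)$ refers to $\epsilon\to0$ and does not depend on $\alpha$.

### D. The tail at a dissipative border

Let $\delta>0$ and $\mathcal L=\ln(1/\alpha)$, with $\alpha\to0$.

For the upper bound, take $\epsilon_0=\sqrt\alpha/\mathcal L$ in Eq. (26). By Eq. (12), the first term is $O(\sqrt\alpha)$. Since $\Psi\le\psi n$, Eqs. (12) and (28) give

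$$
g(\alpha)\le O(\sqrt\alpha)+\int_{\epsilon_0}^1\min\Big(2\sqrt\alpha,\frac\alpha\epsilon\Big)\Big(\frac{5\delta}{2\epsilon}+\frac C{\sqrt\epsilon}\Big)d\epsilon=5\delta\sqrt\alpha\,\ln\mathcal L+O(\sqrt\alpha).
$$

For the lower bound, fix $0<\eta<1/2$ and choose $\gamma=[\ln(1/\epsilon)]^{1-\eta/2}$. Restrict the integral in Eq. (27) to the window

$$
\sqrt\alpha\,\mathcal L^{-1+\eta}\le\epsilon\le\sqrt\alpha\,\mathcal L^{-\eta}.
$$

In this window, for small $\alpha$, the event $W$ implies

$$
\eta H\ge\eta\gamma\epsilon n\ge2\sqrt\alpha\,n\ge\Psi .
$$

Also $\psi\sim2\sqrt\alpha$ and $\epsilon/\psi\to0$, uniformly in the window. By Eq. (32) the integrand is at least $(1-o(1))\,5\delta\sqrt\alpha/\epsilon$. Therefore

$$
(1+\eta)\,g(\alpha)\ge(1-2\eta-o(1))\,5\delta\sqrt\alpha\,\ln\mathcal L .
$$

Since $\eta$ is arbitrary,

$$
\int_0^\infty e^{-\alpha t}F(t)\,dt\sim5\delta\,\alpha^{-1/2}\ln\ln(1/\alpha). \tag{33}
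$$

We now apply Karamata's Tauberian theorem [14]. It states that a monotone function whose Laplace transform is asymptotic to $\alpha^{-p}S(1/\alpha)$, with $p>0$ and $S$ slowly varying, is asymptotic to $t^{p-1}S(t)/\Gamma(p)$. With $p=1/2$ this proves Eq. (1).

### E. Where the exponent 7/4 applies

The two cases of Eq. (3) can be treated together, because both have an essentially flat profile of blocks. In the stationary ensemble with $\delta=0$, $m_\lambda(j)=\epsilon$. For critical avalanches from site 1 with $\delta>0$, Eq. (20) gives $m_\lambda(j)=(1-\epsilon)1_{j=1}+2\epsilon/\delta$.

Let $\tilde F(t)$ denote $F(t)$ in the first case and $E_1N_t$ in the second. Put $\tilde g(\alpha)=\alpha\int_0^\infty e^{-\alpha t}\tilde F(t)\,dt$.

*Upper bound.* By monotonicity in $\delta$ and Eq. (12) at $\delta=0$, we have $\epsilon\sum_jE_j^\lambda[n;V]\le C\epsilon^{-1/2}$. For $\delta>0$, Eqs. (4) and (9) also give

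$$
E_1^\lambda s=\frac{1-Z}{\epsilon(1-\theta Z)}\le C\epsilon^{-1/2}.
$$

Equations (21), (23) and (28) then imply

$$
\tilde g(\alpha)\le C\int_0^1\min(2\sqrt\alpha,\alpha/\epsilon)\,\epsilon^{-1/2}d\epsilon\le C\alpha^{3/4}.
$$

*Lower bound.* In both cases,

$$
\tilde g(\alpha)\ge c\int_0^{1/2}\epsilon\,d\epsilon\sum_jE_j^\lambda\big[\min(\Psi,H);\,V,\ \epsilon H\ge1\big]. \tag{34}
$$

In the first case this follows from Eq. (27). In the second, we must discard the final stretch in Eq. (21), which does not end with a visit.

To do so, keep only the records $w$ for which another leftover trait of $B_w^-$ has value below $1/2$ and generates a $\lambda$-block containing a visit. That visit comes after $w$, so the stretch of $w$ is a true return. The derivation of Eq. (23) is unchanged by this extra condition.

Given the block, its other leftover traits have independent uniform values in $(\lambda,1)$ and independent descendants. The condition thus holds with probability at least $1-e^{-\epsilon(H-1)/2}$, independently of $B_w^+$. This probability is bounded below when $\epsilon H\ge1$ and $\epsilon\le1/2$. Adding the mean of Eq. (22) eliminates $t^-$ as before and gives Eq. (34).

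The expectations in Eq. (34) are smallest for $\delta=1$, so we estimate them there, where $h_j=j$. Take $\gamma=1$ and $\eta\sqrt\alpha\le\epsilon\le2\eta\sqrt\alpha$, with $\eta$ small and fixed. For small $\alpha$ we have $\psi\ge\sqrt\alpha$. On $W$ we have $\epsilon H\ge1$ and $H\ge\epsilon n\ge\eta\Psi/2$. Equation (32) gives

$$
\sum_jj\,E_j^\lambda[\Psi;W]\ge2\psi/\epsilon^2 .
$$

By Eq. (30), the sites $j>J/\kappa$ contribute at most $\psi/\epsilon^2$ when $J$ is a large enough constant. Hence

$$
\sum_jE_j^\lambda[\Psi;W]\ge\frac{\kappa\psi}{J\epsilon^2}\ge c\,\epsilon^{-1/2}.
$$

Inserting this in Eq. (34) gives $\tilde g(\alpha)\ge c\alpha^{3/4}$.

*Passage to the tail.* Since $\tilde F$ decreases, $(1-e^{-1})\tilde F(t)\le\tilde g(1/t)\le Ct^{-3/4}$. This in turn gives

$$
c\alpha^{3/4}\le\tilde g(\alpha)\le C\alpha t^{1/4}+\tilde F(t).
$$

Choosing $\alpha t$ equal to a small constant yields $\tilde F(t)\ge ct^{-3/4}$. This proves Eq. (3).

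## IV. Conclusions

Any amount of dissipation changes the temporal scaling at the end of the $M=\infty$ chain. The time fractal dimension falls from $3/4$ to $1/2$, and the stationary first return exponent falls from $7/4$ to $3/2$. The relation $\tau_{first}=2-d/D$ therefore fails at a dissipative border. Its derivation assumes that all sites covered by an avalanche are visited comparably often, whereas here the mean activity $h_j$ grows linearly with the distance from the border. A boundary return exponent different from the bulk one, as reported for $M=1$ [5], thus occurs in the solvable limit too.

The estimates of Ref. [4] agree with Eq. (3), if they are read as histograms pooled over avalanches started at the border. For $\delta>0$, however, such a histogram has a tail of the same order as $P_1(s>t)$. Its exponent is the size exponent $\tau'=7/4$, which coincides with $2-d/D$ at $d=1$. It does not measure the time fractal dimension.

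The proof also shows where the double logarithm comes from. The leftover traits of an avalanche that touches the border have a density growing like $i$. Each can bring activity back to the border with probability of order $i^{-2}$. The sum over $i$ produces the logarithm in Eq. (31). As a result, every scale of $\epsilon$ between $t^{-1/2}/\ln t$ and $t^{-1/2}$ contributes equally to returns of length $t$, and there are of order $\ln\ln t$ such scales.

One consequence is that the renewal estimate used in Refs. [2,4] holds here only at the level of exponents. That estimate equates the time per visit in a run of duration $T$ with the mean return time truncated at $T$. By Eq. (2) the first is of order $\sqrt T$, while by Eq. (1) the second is of order $\sqrt T\ln\ln T$.

The amplitudes in Eq. (3), and the corresponding laws at finite $M$, remain to be determined.

## References

[1] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

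[2] M. Paczuski, S. Maslov, and P. Bak, Phys. Rev. E **53**, 414 (1996).

[3] S. Boettcher and M. Paczuski, Phys. Rev. Lett. **76**, 348 (1996); Phys. Rev. E **54**, 1082 (1996).

[4] E. Montevecchi and A. L. Stella, *Boundary spatiotemporal correlations in a self-organized critical model of punctuated equilibrium*, arXiv:cond-mat/9907069.

[5] G. Caldarelli, C. Tebaldi, and A. L. Stella, Phys. Rev. Lett. **76**, 4983 (1996).

[6] M. Bousquet-Mélou and G. Chapuy, *The vertical profile of embedded trees*, Electron. J. Combin. **19**(3), P46 (2012).

[7] M. Bousquet-Mélou, *Limit laws for embedded trees. Applications to the integrated superBrownian excursion*, arXiv:math/0501266. Product solutions of this type go back to J. Bouttier, P. Di Francesco, and E. Guitter, Nucl. Phys. B **663**, 535 (2003).

[8] M. Bousquet-Mélou and S. Janson, Ann. Appl. Probab. **16**, 1597 (2006).

[9] S. P. Lalley and B. Zheng, *Critical branching Brownian motion with killing*, arXiv:1507.02345.

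[10] H. Hou, Y.-X. Ren, and R. Song, *Tails of extinction time and maximal displacement for critical branching killed Lévy process*, arXiv:2405.09019.

[11] C. Abraham and J.-F. Le Gall, *Excursion theory for Brownian motion indexed by the Brownian tree*, arXiv:1509.06616.

[12] O. Angel, J. Goodman, F. den Hollander, and G. Slade, *Invasion percolation on regular trees*, arXiv:math/0608132.

[13] S. Maslov, Phys. Rev. Lett. **77**, 1182 (1996).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.
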